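# A quartet of heteroclinic bifurcations in spatially-extended Rock–Paper–Scissors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three populations that diffuse and compete cyclically can chase one another through space as a periodic travelling wave. Formal calculations and numerical continuation have indicated that these waves are born in a Hopf bifurcation and end in a heteroclinic bifurcation of resonance, Belyakov–Devaney or orbit flip type. We prove that, for all positive interaction rates, the Hopf branch reaches every wavelength above the Hopf wavelength and accumulates on a heteroclinic cycle. We classify the possible limits without any genericity assumption, and prove that each of the three known types occurs. We also show that the list of three is incomplete. For an open set of parameters the branch ends in a fourth bifurcation, of inclination flip type, where the wavespeed is fixed by the ability of the third species to colonise the front between the other two.

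## 1. Introduction

In the game of Rock–Paper–Scissors no strategy is best: each beats one rival and loses to the other. The equations of May and Leonard [1] describe three populations that compete in this way. If the populations also diffuse, they form spirals and travelling waves [2]. In one space dimension the model is

$$a_t=a_{xx}+af_a,\qquad b_t=b_{xx}+bf_b,\qquad c_t=c_{xx}+cf_c, \tag{1}$$

where

$$f_a=1-(a+b+c)-(\sigma+\zeta)b+\zeta c,$$

and $f_b,f_c$ are obtained by the permutation $a\to b\to c\to a$. The removal rate $\sigma$ and the replacement rate $\zeta$ are positive.

Postlethwaite and Rucklidge [3, 4] studied the periodic travelling waves of (1) as periodic orbits in a frame moving at speed $\gamma$. They identified three heteroclinic bifurcations at which the wavelength diverges. This leaves two questions. Do arbitrarily long waves exist for every $\sigma$ and $\zeta$? Are those three bifurcations the only ones?

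We prove that the answer to the first question is yes, and that the answer to the second is no. The limit of infinite wavelength is reached in one of four ways:

- at a *resonance*, where a contracting and an expanding eigenvalue have equal magnitude;
- at a point of *Belyakov–Devaney* type, where the two expanding eigenvalues coincide;
- at an *orbit flip*, where the front between two species has an exceptionally steep leading edge;
- at an *inclination flip*, where the third species is on the threshold of invading that front.

Each occurs on an open set of parameters. The fourth is new for this model.

Section 2 reviews earlier work. In section 3 we show that every wave rotates monotonically about the line $a=b=c$, and use this to construct the global branch (Theorem 1). In section 4 we classify its limits (Theorem 2) and find parameter regions for each type (Theorem 3). Section 5 discusses what remains open.

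## 2. Review of travelling waves and heteroclinic bifurcations

The analysis in [4] uses a leading-order Poincaré map. The radial directions are discarded, the global coefficients are taken to be generic, and the connections and the Hopf branch are found numerically. The computations there have $\sigma\le10$. Hasan et al. refined the bifurcation diagram and computed the spectra of the waves [5], and continued spiral waves numerically [6]. The approach has also been extended to more species [7].

Spadaro, Verzini and Zilio [8] characterised rigorously the symmetric rotating waves of the segregated problem that arises for infinitely strong competition. That limit does not cover (1), in which one competition coefficient, $1-\zeta$, is less than one.

Much more is known about two competing species. Invasion fronts exist above a minimal speed [9], which may equal the linear prediction [10] or exceed it [11]. In the latter case the minimal front is called pushed, and is distinguished by its fast decay; see [12], and [13] for the scalar prototype. These facts underlie the orbit flip. We include short proofs of the versions we need, and claim no novelty for them. Bifurcations in which a third species enters a two-species interface have been studied numerically in bistable competition [14]. For orbit and inclination flips of homoclinic orbits, see [15].

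## 3. The travelling-frame ODEs and existence of periodic orbits

### 3.1. Notation

With $z=x+\gamma t$ and $\gamma\ge0$, travelling solutions of (1) satisfy

$$a''-\gamma a'+af_a=0,\qquad b''-\gamma b'+bf_b=0,\qquad c''-\gamma c'+cf_c=0. \tag{2}$$

A *wave* is a non-constant periodic solution with $a,b,c>0$. Its wavelength $\Lambda$ is its minimal period. We put

$$\alpha=1-\zeta,\qquad \beta=1+\sigma+\zeta,$$

so that $f_a=1-a-\beta b-\alpha c$. The letter $C$ denotes positive constants depending only on $\sigma$ and $\zeta$.

The single-species equilibria are $\xi_A,\xi_B,\xi_C$. As in [4], their radial, contracting and expanding eigenvalues $\lambda_r^\pm,\lambda_c^\pm,\lambda_e^\pm$ are the roots of

$$\lambda^2-\gamma\lambda-1,\qquad \lambda^2-\gamma\lambda-(\sigma+\zeta),\qquad \lambda^2-\gamma\lambda+\zeta,$$

respectively. If $\lambda=\lambda_e^\pm$ is real, then $\lambda^2+\gamma\lambda-(\sigma+\zeta)=2\lambda^2-\sigma$. Hence

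$$\operatorname{sgn}(\lambda+\lambda_c^-)=\operatorname{sgn}(2\lambda^2-\sigma). \tag{3}$$

The Hopf and resonance values found in [3, 4] are

$$\gamma_H=\frac{\sqrt3(\sigma+2\zeta)}{\sqrt{2\sigma(\sigma+3)}},\qquad k_H=\frac{2\pi}{\Lambda_H}=\sqrt{\frac{\sigma}{2(\sigma+3)}},\qquad \gamma_R=\frac{\sigma+2\zeta}{\sqrt{2\sigma}}.$$

If $\varphi>0$ solves $\varphi''-\gamma\varphi'+f\varphi=0$ on $\mathbb R$, then $Y=\varphi'/\varphi$ solves

$$Y'=\gamma Y-Y^2-f. \tag{4}$$

Three standard facts follow from the sign of the right-hand side.

**(R1)** If $f\ge-K$ with $K>0$, then $Y$ lies between the roots of $\lambda^2-\gamma\lambda-K$. Otherwise it would blow up forwards or backwards.

**(R2)** If $Y$ is bounded and $f\to f_0$ at one end of the line, then the roots $\lambda^-\le\lambda^+$ of $\lambda^2-\gamma\lambda+f_0$ are real, and $Y$ tends to one of them there.

**(R3)** Suppose these roots are real, and let $\varepsilon>0$. On any interval where the coefficients of (4) are close enough to $(\gamma,f_0)$, the inequality $Y\ge\lambda^--\varepsilon$ propagates backwards. So does $Y\le\lambda^-+\varepsilon$, provided that $\lambda^-+\varepsilon<\lambda^+$.

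We write $U,V,W$ for the logarithmic derivatives of $a,b,c$.

### 3.2. Rotation about the coexistence line

Let $\omega=e^{2\pi i/3}$, and define

$$\rho=a+b+c,\qquad \Pi=ab+bc+ca,\qquad \Psi=a+\omega b+\omega^2c,\qquad D=|\Psi|^2=\rho^2-3\Pi.$$

**Lemma 1.** *Every wave satisfies*

$$\frac3{3+\sigma}\le\rho<1,\qquad 0<\gamma\le C,\qquad |U|,|V|,|W|\le C.$$

*Moreover, $\Psi$ never vanishes, and $\theta=\arg\Psi$ satisfies $\theta'\ge\Pi/C$.*

*Proof.* Adding the equations (2) gives

$$\rho''-\gamma\rho'+\rho(1-\rho)=\sigma\Pi. \tag{5}$$

Since $0<\Pi\le\rho^2/3$, the bounds on $\rho$ follow by evaluating (5) at its extrema. Thus $-(\sigma+\zeta)\le f_a,f_b,f_c\le1+\zeta$.

Put $\chi=(3+\sigma)\rho-3=-(f_a+f_b+f_c)$, so that $0\le\chi\le\sigma$. Averaging (4) and (5) over a period gives

$$\langle U^2+V^2+W^2\rangle=\langle\chi\rangle,\qquad \langle\rho\chi\rangle=\sigma\langle D\rangle.$$

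The wave is non-constant, so $\langle\chi\rangle\ge\sigma\langle D\rangle>0$.

Suppose that $\gamma^2>4(1+\zeta)$. Then $U'>0$ wherever $U=\gamma/2$. As $U$ is periodic with mean zero, $U<\gamma/2$ everywhere. Multiplying (4) by $U$ and averaging gives $\frac\gamma2\langle U^2\rangle\le\langle f_aU\rangle$, and hence $\langle U^2\rangle\le4\gamma^{-2}\langle f_a^2\rangle$. The same holds for $V$ and $W$. Since $f_a^2+f_b^2+f_c^2\le C(\chi^2+D)$, we obtain $\langle\chi\rangle\le C\gamma^{-2}\langle\chi\rangle$. This bounds $\gamma$, and (R1) then bounds $U,V,W$.

Now consider the angular momentum

$$J=a'(c-b)+b'(a-c)+c'(b-a)=\tfrac2{\sqrt3}\operatorname{Im}(\bar\Psi\Psi').$$

From (2),

$$J'=\gamma J-Q,\qquad Q=\zeta\sum_{\rm cyc}a(b-c)^2+\sigma(ab^2+bc^2+ca^2-3abc). \tag{6}$$

The last term is non-negative by the arithmetic–geometric mean inequality. The first term is symmetric in $a,b,c$. If $a\ge b\ge c$, then $D\le(a-c)^2$ and $\Pi\le2b$. Therefore $Q\ge\zeta\Pi D/2$. In particular $\langle Q\rangle>0$, which excludes $\gamma=0$, and

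$$J(z)=\int_z^\infty e^{\gamma(z-y)}Q(y)\,dy>0.$$

So $\Psi\ne0$ and $\theta'=\sqrt3J/(2D)$.

The polynomial $af_a+\omega bf_b+\omega^2cf_c$ vanishes when $a=b=c$, so $|\Psi''|\le C(|\Psi|+|\Psi'|)$. By Gronwall's inequality,

$$\Psi(z+t)=\Psi(z)+t\Psi'(z)+O\big(t^2(|\Psi(z)|+|\Psi'(z)|)\big),\qquad 0\le t\le1.$$

On a sufficiently short fixed interval the linear part dominates in $L^2$. Thus $\int_z^{z+1}D\ge D(z)/C$. Since $|\Pi'|\le C\Pi$, the formula for $J$ gives $J\ge\Pi D/C$. ∎

Every wave therefore has a *winding number* $N\ge1$: the angle $\theta$ increases by $2\pi N$ in one wavelength.

### 3.3. The global branch

**Theorem 1.** *For all $\sigma,\zeta>0$ there is a connected set of solutions of (2), consisting of the Hopf point $(\gamma_H,\Lambda_H)$ and of waves with*

$$N=1,\qquad b(z)=a(z-\Lambda/3),\qquad c(z)=a(z+\Lambda/3),$$

*which contains a wave of every wavelength $\Lambda>\Lambda_H$.*

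*Proof.* Put $a_H=1/(3+\sigma)$, and seek $a(z)=a_H+\varepsilon v(kz)$ with $v$ of period $2\pi$. Write $v_\pm=v(\cdot\pm2\pi/3)$ and

$$Mv=v+\beta v_-+\alpha v_+,\qquad \Psi_v=v+\omega v_-+\omega^2v_+.$$

We solve

$$k^2v''-\gamma kv'=(a_H+\varepsilon v)Mv,\qquad \langle v^2\rangle=1,\qquad \operatorname{Im}\Psi_v(0)=0 \tag{7}$$

for $(v,\gamma,k)\in C^1_{2\pi}\times\mathbb R^2$, with parameter $\varepsilon\ge0$. We work in the open set $\mathcal O$ where $\gamma$, $k$, $a_H+\varepsilon v$ and $\operatorname{Re}\Psi_v(0)$ are positive, and where $\Psi_v$ is nowhere zero and winds once. After dividing the first equation by $k^2$ and applying $(\partial^2-1)^{-1}$, the problem is a compact perturbation of the identity.

At $\varepsilon=0$ the first equation is diagonal in Fourier space. Modes $n\equiv0\pmod3$ are impossible, and modes $n\equiv2$ are conjugate to modes $n\equiv1$. The latter require

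$$k^2n^2+i\gamma kn=\tfrac12a_H\big(\sigma+i\sqrt3(\sigma+2\zeta)\big).$$

For $\gamma\ge0$ this means that $kn=k_H$ and $\gamma=\gamma_H$. Then $\Psi_v$ is a non-zero multiple of $e^{in\tau}$. So the only solution in $\mathcal O$ is $(\sqrt2\cos\tau,\gamma_H,k_H)$.

This solution is non-degenerate. Projecting the linearised equation onto the first mode forces the variations of $k$ and $\gamma$ to vanish, and the two normalisations remove the remaining kernel. Its index is therefore $\pm1$.

Let $\mathcal C$ be its connected component among solutions in $\mathcal O$ with $\varepsilon\ge0$. By the Leray–Schauder continuation argument [16], $\mathcal C$ is not compact. Otherwise the degree in an isolating neighbourhood would be $\pm1$ at $\varepsilon=0$ and zero for large $\varepsilon$.

On the other hand, the solutions in $\mathcal O$ with $k\ge k_0>0$ form a compact set. Lemma 1 bounds $\gamma$, $\varepsilon$ and $a_H+\varepsilon v$. Multiplying (7) by $v$ gives $k^2\langle v'^2\rangle\le C$. If $k\to\infty$, then $v\to\pm1$ uniformly along a subsequence, contradicting $\langle(a_H+\varepsilon v)Mv\rangle=0$. So $k$ is bounded, $v$ is bounded in $C^3$, and every sequence has a subsequence converging to a solution of (7).

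This limit lies in $\mathcal O$. If $\varepsilon>0$, the limiting $a$ is non-negative and is not identically zero, by the lower bound on $\rho$. It is therefore positive, by uniqueness for its linear equation. It differs from $a_H$, so it defines a wave, and Lemma 1 gives $\gamma>0$ and $\Psi_v\neq0$. If $\varepsilon=0$, the Fourier calculation gives the same conclusions. The winding and sign conditions then pass to the limit.

Hence $\inf_{\mathcal C}k=0$, and $k$ takes every value in $(0,k_H)$. Since $\Psi_v$ winds once, $2\pi/k$ is the minimal period. ∎

## 4. The long-wavelength limit and analysis of heteroclinic bifurcations

We first state the results of this section. A *front* is a solution of (2) with $c=0$ and $a,b>0$ that runs from $\xi_A$ to $\xi_B$. We use the same word for its cyclic permutations. A small amount of the third species on a front obeys

$$\varphi''-\gamma\varphi'+(1-\beta a-\alpha b)\varphi=0. \tag{8}$$

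**Definition.** A front with $\gamma>2\sqrt\zeta$ is *steep* if $b'/b\to\lambda_e^+$ as $z\to-\infty$. It is *marginal* if (8) has a positive solution with $\varphi'/\varphi\to\lambda_c^+$ at $-\infty$ and $\varphi'/\varphi\to\lambda_e^-$ at $+\infty$.

On a marginal front, the direction belonging to $\lambda_c^+$ is carried to the weak expanding direction instead of the strong one. This is an inclination flip. In the Poincaré map of [4] it corresponds to the vanishing of the global coefficient $B_1$, which is treated there as non-zero.

**Theorem 2.** *Let $\sigma,\zeta>0$, and take any sequence of waves with fixed winding number and $\Lambda_n\to\infty$. Along a subsequence, $\gamma_n\to\gamma$ and the orbits converge to a heteroclinic cycle of fronts, on each of which (8) has a positive solution. Moreover,*

$$\gamma\ge2\sqrt\zeta,\qquad \lambda_e^-\le\sqrt{\sigma/2},$$

*and at least one of the following holds:*

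1. *$\lambda_e^-+\lambda_c^-=0$ (resonance);*
2. *$\gamma=2\sqrt\zeta$ (Belyakov–Devaney);*
3. *one of the fronts is steep (orbit flip);*
4. *one of the fronts is marginal (inclination flip).*

The waves need not be symmetric. Theorem 1 guarantees that such sequences exist.

**Theorem 3.** *For every sequence as in Theorem 2, the following hold.*

*(a) If $\zeta\ge\sigma/2$, then $\gamma_n\to\gamma_R$.*

*(b) If $1\le\zeta<\sigma/2$, then $\gamma_n\to2\sqrt\zeta$.*

*(c) For each $\sigma$ there is $\zeta_0(\sigma)>0$ such that, if $\zeta<\zeta_0$, only the orbit flip occurs. Then $\gamma_n$ tends to the minimal front speed $\gamma_*$, and $2\sqrt\zeta<\gamma_*\le\gamma_R$.*

*(d) If $(\sigma,\zeta)$ is sufficiently close to $(118.1,\,0.9)$ and $\zeta\ge0.9$, only the inclination flip occurs. Every limit point of $\gamma_n$ lies in $(2\sqrt\zeta,2)$.*

### 4.1. Convergence to a heteroclinic cycle

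We prove Theorem 2, passing to subsequences without comment. Lemma 1 and (5) give a bound independent of the wavelength:

$$\int_0^{\Lambda_n}(\Pi+1-\rho)\,dz\le CN. \tag{9}$$

Let $z_j$ be the point where $\theta=(2j+1)\pi/3$. Let $I_j=[z_{j-1},z_j]$ have length $T_j$; these quantities depend on $n$. On $I_j$ the largest density is $a$, $b$ or $c$ according as $j\equiv0,1,2\pmod3$.

By Lemma 1, translates of the waves converge in $C^2_{\rm loc}$. Each component of a limit is positive or identically zero. By (9), the limit tends to a single-species equilibrium at each end.

At least one of the $3N$ lengths diverges, say $T_1$. The limit centred at $z_0$ has $a(0)=b(0)\ge a_H$ and tends to $\xi_B$ at $+\infty$. If its third component were positive, (R2) would give $W\to\lambda_e^\pm>0$, which is incompatible with $c\to0$. Hence $c\equiv0$.

Since $c(z_{-1})\ge a_H$, it follows that $T_0\to\infty$. The limit is therefore a front. Repeating this argument backwards around the orbit, we find that all the $T_j$ diverge and that all the limits centred at the $z_j$ are fronts. Applying (R2) to $b$ at $-\infty$ gives $\gamma\ge2\sqrt\zeta$.

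Next, take a limit centred at points of $I_0$ whose distance from both ends diverges. The angle $\theta$ is monotone, and it tends to zero at the adjoining ends of the two neighbouring fronts. So $\Pi\equiv0$ on this limit, by Lemma 1. Only $a$ is present, with $a\le1$ and $a(\pm\infty)=1$. Integrating its equation gives $\int a(1-a)=0$, so $a\equiv1$.

The same holds on every $I_j$. Thus, for large $L$ and then large $n$, the wave is as close as we please to an equilibrium on each *plateau* $[z_{j-1}+L,z_j-L]$. This proves convergence to the cycle. The functions $W_n=c_n'/c_n$, centred at $z_0$, converge locally to a bounded function $W$, and $\exp\int W$ is a positive solution of (8).

It remains to make precise the balance between decay and growth noted in [4]. Both $c(z_{-1})$ and $c(z_1)$ lie in $[a_H,1]$, so

$$\int_{I_0\cup I_1}W_n\,dz=O(1).$$

By (R2), $W_n$ is close to one of $\lambda_c^\pm$ at the right end of the plateau in $I_0$. It is close to one of $\lambda_e^\pm$ at the right end of the plateau in $I_1$. The lower bound in (R3) now gives

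$$\lambda_c^-T_0+\lambda_e^-T_1\le o(\Lambda_n). \tag{10}$$

Summing over all consecutive pairs gives $\lambda_c^-+\lambda_e^-\le0$. By (3), $\lambda_e^-\le\sqrt{\sigma/2}$.

Suppose that alternatives 2, 3 and 4 all fail. The front at $z_1$ is not steep, so (R3) gives $W_n\le\lambda_e^-+\varepsilon$ on the plateau in $I_1$. Hence $W(+\infty)=\lambda_e^-$. The front at $z_0$ is not marginal, so $W(-\infty)=\lambda_c^-$. By (R3) again, $W_n\le\lambda_c^-+\varepsilon$ on the plateau in $I_0$. The left side of (10) is therefore $o(\Lambda_n)$, and summing gives $\lambda_c^-+\lambda_e^-=0$. ∎

### 4.2. Estimates for fronts

On any front, (5) gives $3/(3+\sigma)\le\rho<1$. Hence $f_b=1-\rho+\zeta a>0$, and

$$b'(z)=\int_z^\infty e^{\gamma(z-y)}bf_b\,dy>0.$$

By (R2), $U\to\lambda_c^-$ at $+\infty$.

**Lemma 2.** *A front is not marginal if there is a function $Z$, with finite limits at both ends, such that*

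$$Z'+Z^2-\gamma Z+f_c\le0,\qquad Z(-\infty)<\lambda_c^+,\qquad Z(+\infty)\ge\lambda_e^-.$$

*Proof.* Let $W=\varphi'/\varphi$ be as in the definition of a marginal front. Then $W>Z$ near $-\infty$, and

$$(W-Z)'\ge(\gamma-W-Z)(W-Z).$$

So $W>Z$ everywhere, which forces $Z(+\infty)=\lambda_e^-$. But then $\gamma-W-Z\to\lambda_e^+-\lambda_e^->0$, and $W-Z$ cannot tend to zero. ∎

In particular, $Z=\gamma/2$ works whenever $f_c\le\gamma^2/4$.

For the rest of this subsection let $\zeta<1$. Then $f_c<1$, so marginal fronts have $\gamma<2$. Put $u=1-b$ and $\eta=1-a-b$. These satisfy

$$u''-\gamma u'=bf_b\le u,\qquad \eta''-\gamma\eta'=\rho\eta-\sigma ab\le\eta.$$

By (R1),

$$b'\le|\lambda_r^-|u\le u,\qquad (\gamma\eta-\eta')^2\le(\lambda_r^+)^2\eta^2\le(\gamma^2+2)\eta^2. \tag{11}$$

**Lemma 3.** *Let $h,H$ be continuous, non-negative, convex functions on $[0,1]$, equal to $1$ at $0$ and to $0$ at $1$.*

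*(i) Suppose that, wherever $h>0$, it is $C^2$ and*

$$F[h]:=h(1-h-\beta b)-bh_b(1-b-\alpha h)\ge0.$$

*Then $a\ge h(b)$ on every front.*

*(ii) Suppose that $H$ is $C^1$ and piecewise $C^2$, and that along a front*

$$H(1-H-\beta b)-b(1-b)H_b+H_{bb}b'^2<0.$$

*Then $a\le H(b)$ on that front.*

*Proof.* The difference $a-h(b)$ tends to zero at both ends, and

$$(\partial_z^2-\gamma\partial_z)(a-h(b))=-(af_a-bh_bf_b)-h_{bb}b'^2.$$

At a negative minimum we have $0<a<h$ and $h_b<0$. The bracket is concave in $a$, positive at $a=0$ and non-negative at $a=h$. The right side is therefore negative, which is impossible.

In (ii), the hypothesis forces $1-H-\beta b<0$. At a positive maximum of $a-H(b)$ we then have $af_a\le H(1-H-\beta b)$ and $f_b\le1-b$. The corresponding right side is positive, which is again impossible. At a junction, use one-sided second derivatives. ∎

We apply (i) twice. For $h=u(1-\kappa b)_+$ with $\kappa=\sigma/\alpha$, we find

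$$F[h]=bu^2\big[(1-\kappa b)(\kappa-\sigma)+\kappa(\zeta+\sigma b)\big]\ge0$$

wherever $h>0$. Hence

$$f_b\le(1-b)(\zeta+\sigma b). \tag{12}$$

For $h=u^{1+m}$ with $m>0$,

$$\frac{F[h]}{bh}=\frac{u(1-u^m)}{1-u}+m+2-\beta-(1+m)\alpha u^m.$$

If $m\ge1$, the first term is at least $mu^m$. If $m\le1$, it is at least $mu$, and $u^m\le1-m+mu$. In each case we obtain a lower bound that is affine in $u^m$ or in $u$. Checking its endpoints gives

$$a\ge u^{1+m}\quad\text{if}\quad (1+m)(1+\zeta)\ge\beta\ \text{ and }\ (1+m)\big(\zeta+\alpha\min\{m,1\}\big)\ge\beta-1. \tag{13}$$

In particular, $a\ge u^\beta>1-\beta b$. Thus $f_a<0$, and so $a'<0$.

**Lemma 4.** *A steep front has $\lambda_e^+\le\sqrt{\sigma/2}$. Consequently $\zeta<\sigma/2$ and $\gamma\le\gamma_R$.*

*Proof.* We compare with the logistic profile of Hadeler and Rothe [13]. Suppose that $\lambda=\lambda_e^+$ satisfies $2\lambda^2>\sigma$, and put $E=V-\lambda u$. Then

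$$E'=(\gamma-2\lambda u+\lambda b-E)E+\big[u(\zeta+2\lambda^2b)-f_b\big].$$

The forcing is non-negative by (12). The coefficient of $E$ tends to $\gamma-2\lambda<0$ at $-\infty$. Since $E$ is bounded, variation of constants gives $E\ge0$.

Hence $u'/u\le-\lambda b$. As $a\le u$ and $U\to\lambda_c^-$, we get $\lambda\le-\lambda_c^-$, contradicting (3). The consequences follow from $\lambda>\sqrt\zeta$ and $\gamma=\lambda+\zeta/\lambda$. ∎

### 4.3. Resonance and Belyakov–Devaney bifurcations

Suppose first that $\zeta\ge1$. Then $f_b,f_c\le\zeta$ on every front. If $\gamma>2\sqrt\zeta$, we have $V'>0$ wherever $V=\gamma/2$. So $V$ cannot pass from $\lambda_e^+$ to $0$, and no front is steep. No front is marginal either, by Lemma 2 with $Z=\gamma/2$.

When $\zeta<\sigma/2$, resonance is impossible, because $\lambda_e^-\le\sqrt\zeta$. This proves Theorem 3(b).

When $\zeta\ge\sigma/2$, the inequality $\lambda_e^-\le\sqrt{\sigma/2}$ says that $\gamma\ge\gamma_R$, with equality at resonance. Also $\gamma_R\ge2\sqrt\zeta$. In view of Lemma 4, Theorem 3(a) will follow once we exclude marginal fronts for $\sigma/2\le\zeta<1$.

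We apply Lemma 2 with

$$Z=\gamma/2+p\alpha(\gamma\eta-\eta'),\qquad 1\le p\le1/\alpha.$$

Here $Z'=p\alpha(\sigma ab-\eta+\eta^2)$ and $f_c=\zeta+\alpha\eta-(\sigma+2\zeta)a$. Since $\eta\le\sigma/(3+\sigma)<1/2$, estimate (11) gives

$$(Z-\gamma/2)^2\le p^2\alpha^2(2+4\zeta)\eta^2+\gamma^2/4-\zeta.$$

It therefore suffices to show that

$$p\alpha\big(1+p\alpha(2+4\zeta)\big)\eta^2\le(p-1)\alpha\eta+2\zeta a. \tag{14}$$

In both cases below we use $\beta\le1+3\zeta$ to check (13).

*The case $\zeta\le2/3$.* Take $p=1$. Then (13) holds with $m=2\zeta/(1+\zeta)$ for $\zeta\le1/3$, and with $m=3\zeta/2$ for $1/3\le\zeta\le2/3$. In both ranges $m\le1$. Writing $u=e^{-2y}$, we get

$$\frac\eta{\sqrt a}\le\frac{u-u^{1+m}}{u^{(1+m)/2}}=2e^{-y}\sinh(my)\le m.$$

As $\alpha(2+4\zeta)\le9/4$, inequality (14) follows from $13\alpha m^2\le8\zeta$. For the two choices of $m$ this reads $15\zeta^2-9\zeta+2\ge0$ and $117\zeta(1-\zeta)\le32$. Both always hold.

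*The case $2/3\le\zeta<1$.* Take $p=m=2-3\alpha\geq1$. Then (13) holds, so $a\ge\eta^{p+1}$. Since $p\alpha\le1/3$, the left side of (14) is at most $3p\alpha\eta^2$. Bernoulli's inequality gives $3p\eta\le p-1+(3\eta)^p$. Finally,

$$\alpha3^p\le\frac3{e\log3}<\frac43\le2\zeta.$$

This proves (14), and with it Theorem 3(a).

### 4.4. Orbit flip bifurcation

Fix $\sigma$, and let $\zeta<\min\{1,\sigma/2\}$, so that resonance is impossible. In this subsection constants depend only on $\sigma$. By (13), $a\ge u^{2+\sigma}$.

On a front, $\int J=2\int ab'\le1$ and $Q\ge\sigma ab^2$. Integrating (6) and using (11) gives

$$\gamma\ge\sigma\int_0^1b^2(1-b)^{1+\sigma}\,db.$$

This excludes $\gamma=2\sqrt\zeta$ when $\zeta$ is small.

To exclude marginal fronts we may assume that $\gamma\le2$. Then $V\le Cu$, by (R1) for $b\le1/2$ and by (11) for $b\ge1/2$. Take $Z=\lambda_e^-+pV$, with $p=1+\varepsilon$ and $0<\varepsilon\le\min\{1,\sigma/2\}$. We find

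$$\begin{aligned}Z'+Z^2-\gamma Z+f_c&=p\varepsilon V^2+2p\lambda_e^-V-(\zeta+\varepsilon)u-(\beta-p\alpha)a\\ &\le2\varepsilon C^2u^2+4C\sqrt\zeta\,u-\varepsilon u-\tfrac\sigma2u^{2+\sigma}.\end{aligned}$$

Choose $\varepsilon$ so small that $2\varepsilon<\sqrt{1+\sigma}-1$ and

$$2\varepsilon C^2u^2\le\tfrac\varepsilon2u+\tfrac\sigma2u^{2+\sigma}\quad\text{on }[0,1].$$

The first condition gives $Z(-\infty)\le\gamma+2\varepsilon<\lambda_c^+$. Lemma 2 then applies whenever $8C\sqrt\zeta\le\varepsilon$. Only the orbit flip remains.

Finally, a steep front has the minimal speed, as the sliding method [17] shows. Let $(a_2,b_2)$ be steep with speed $\gamma_2$. Suppose that $(a_1,b_1)$ is a front with speed $\gamma_1<\gamma_2$, and evaluate it at $z+\tau$. By monotonicity of the fronts, $\delta_b=b_1-b_2$ and $\delta_a=a_2-a_1$ satisfy

$$\begin{aligned}\delta_b''-\gamma_2\delta_b'+(1-b_1-b_2-\alpha a_1)\delta_b+\alpha b_2\delta_a&<0,\\ \delta_a''-\gamma_2\delta_a'+(1-a_1-a_2-\beta b_2)\delta_a+\beta a_1\delta_b&<0.\end{aligned}$$

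Near $-\infty$ both differences are positive, because $b_2/b_1\to0$ and $b\le1-a\le\beta b$ on each front. Near $+\infty$ the row sums of this cooperative system are negative, so $\min\{\delta_a,\delta_b\}$ has no negative minimum there. Both statements are uniform for $\tau$ bounded below.

Thus $\delta_a,\delta_b\ge0$ for large $\tau$, and there is a least $\tau$ with this property. At that value the strict differential inequalities prevent either difference from vanishing. So $\tau$ can be decreased further, a contradiction. Together with Lemma 4, this proves Theorem 3(c).

### 4.5. Inclination flip bifurcation

Take $\alpha=1/10$ and $\beta=120$, that is, $(\sigma,\zeta)=(118.1,0.9)$. Resonance is impossible. We show that no front is steep, and that (8) has no positive solution on any front with $\gamma=2\sqrt\zeta$. Theorem 2 then leaves only the inclination flip. All the numbers below come from evaluating the elementary functions displayed.

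In this subsection a dot denotes differentiation with respect to $\sqrt\zeta\,z$. We write $V=\dot b/b$ and $w=\sqrt b$.

#### 4.5.1. A lower bound for $a$

Let $h=(1-16b)_+^4$ and $r=16b$. For $0<r<1$,

$$\frac{F[h]}{b(1-r)^3}=1.6-18.4r+121.6r^2-54.4r^3+9.6r^4\ge1.6-18.4r+67.2r^2>0.$$

So $a\ge h(b)$ on every front. Since $\gamma\ge2\sqrt\zeta$ and $V>0$,

$$\dot V\ge2V-V^2-\tfrac19(10-10b-h). \tag{15}$$

#### 4.5.2. Absence of steep fronts

Define

$$V_1=\frac{1+2b}{1+8b},\qquad V_2=\frac{G}{36w},\qquad G=(1-w)(1+32w).$$

These satisfy

$$V_2-V_1=\frac{(1-4w)^2(1+3w-16w^2)}{36w(1+8w^2)}.$$

Let $\bar V=V_1$ for $b\le1/16$ and $\bar V=V_2$ for $b\ge1/16$. Then $\bar V$ is $C^1$ and decreasing, with $\bar V(0)=1$, $\bar V(1/16)=3/4$ and $\bar V\le V_2$. Consider

$$\Delta=9(2\bar V-\bar V^2-b\bar V\bar V_b)-(10-10b-h).$$

For $0<r=16b\le1$,

$$\Delta=\frac{r^2(12+235r-118r^2-96r^3+32r^4+16r^5)}{16(2+r)^3}>0.$$

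For $1/4\le w<1$,

$$\Delta=\frac{1-w}{144}\Big(96w^2-80w+25-\frac1{2w}\Big)>0,$$

since the quadratic is at least $25/3$. By (15), if $V\ge\bar V(b)$ at some point, this persists to $+\infty$. It would follow that $\liminf\dot b/(1-b)\ge11/24$ there.

However, (11) gives $\dot b/(1-b)\le\sqrt{19}/3-1<11/24$. Thus $V<\bar V(b)\le1$ everywhere. Since a steep front has $V(-\infty)=\lambda_e^+/\sqrt\zeta>1$, no front is steep. We have also shown that

$$\dot b\le P(b):=\frac{w(1-w)(1+32w)}{36}. \tag{16}$$

#### 4.5.3. An upper bound for $a$

Define

$$H=\begin{cases}(1+8b)^{-7},&0\le b\le1/20,\\ (7/5)^{-7}e^{2-40b},&1/20\le b\le39/40,\end{cases}$$

and continue $H$ by its tangent line, which vanishes at $b=1$. This function is convex and $C^1$. We check Lemma 3(ii) on each piece, using $b'^2=0.9\,b^2V^2$.

On the first piece put $q=8b/(1+8b)$. Then $q\le1/3$ and $V\le V_1=1-3q/4$. It suffices that

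$$\sum_{j=1}^7(1-q)^j+7(1-q)+50.4\,q(1-q)(1-\tfrac34q)^2<15.$$

The left side is at most $14+15.4q-70q^2+33.95q^3+27.65q^4$. For $q\le1/5$ this is at most $14+15.4q-62q^2<14.96$. For $1/5\le q\le1/3$ it is at most $14+15.4q-55q^2\le14.88$.

On the second piece $w>0.2$, and by (16) it suffices that

$$w^{-2}+\tfrac{10}9G^2<80+40w^2.$$

The function $G$ increases up to $w=31/64$, where it has its maximum $1089/128$. Bounding each term by its worst value on an interval gives the following table.

| Interval of $w$ | Left side at most | Right side at least |
|---|---|---|
| [0.20, 0.25] | 75.7 | 81.6 |
| [0.25, 0.30] | 77.2 | 82.5 |
| [0.30, 0.35] | 81.0 | 83.6 |
| [0.35, 0.40] | 84.4 | 84.9 |
| [0.40, 0.45] | 86.0 | 86.4 |
| [0.45, 1] | 85.4 | 88.1 |

On the last piece it suffices that $1-119b<0$.

Hence $a\le H(b)$. Put $S=(400H/3)^{1/2}$. Since $(7/5)^{-7}e^2<3/4$,

$$S\le10e^{-20b}\qquad\text{for }b\ge1/20. \tag{17}$$

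#### 4.5.4. Invasion of the front at $\gamma=2\sqrt\zeta$

Suppose that $\gamma=2\sqrt\zeta$ and that (8) has a positive solution. Then $y=\dot\varphi/\varphi-1$ satisfies

$$\dot y=-y^2-\frac{1-b}9+\frac{400}3a\le-y^2-\frac{1-b}9+S^2.$$

By (R1) and (R2), $y(+\infty)=0$ and $|y(-\infty)|<S(0)$.

Let $X(b)$ be decreasing, and suppose that

$$X_bP+X^2+\frac{1-b}9-S^2\ge0. \tag{18}$$

By (16), the derivative of $y-X$ is at most $-(y+X)(y-X)$. So the inequality $y>X$ propagates backwards. We use two such barriers.

*The outer barrier, $0.4\le w\le1$.* Put $d=w-1/4$ and

$$X=\frac{(1-w)(4+5w)}{25d}=\frac{63}{400d}-\frac3{50}-\frac d5.$$

The left side of (18) equals $(1-w)(E-R)/d^2$, where

$$E=0.0133875-0.0511d+\frac{539}{9000}d^2-\frac4{225}d^3,\qquad R=\frac{d^2S^2}{1-w}.$$

By (17), $R\le100e^{-40w^2}d^2/(1-w)$. This bound and $E$ both decrease on $0.4\le w\le0.6$, which gives the first three rows of the next table.

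| Interval of $w$ | $R$ at most | $E$ at least |
|---|---|---|
| [0.40, 0.42] | 0.00624 | 0.00634 |
| [0.42, 0.46] | 0.0044 | 0.0051 |
| [0.46, 0.60] | 0.0018 | 0.0020 |
| [0.60, 1) | 0.0001 | 0.0004 |

For the last row, $S^2/(1-b)$ is non-increasing by convexity of $H$, and $d^2(1+w)\le9/8$. The cubic $E$ takes its minimum at its critical point near $d=0.573$.

Thus (18) holds with a margin proportional to $1-w$. Since $X=O(1-w)$, it also holds for $X-\varepsilon$ when $\varepsilon>0$ is small. We have $y>X-\varepsilon$ near $+\infty$. Letting $\varepsilon\to0$, we obtain $y\ge0.96$ at $b=0.16$.

*The inner barrier, $0<b\le0.16$.* Take $X=S+0.55$. By (17), $X(0.16)<0.958$. Condition (18) becomes

$$S\Big(-\frac{H_b}{2H}P-1.1\Big)\le0.3025+\frac{1-b}9.$$

The right side exceeds $0.395$. The function $P$ is concave in $b$, and its tangent at $w=0.35$ gives $20P\le0.48+8.7b$.

For $b\le1/20$, the bracket is $28P/(1+8b)-1.1$, which is therefore negative. For $1/20\le b\le0.16$, the left side is at most

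$$\max_b\,10e^{-20b}(8.7b-0.62)=4.35\,e^{-211/87}<0.39.$$

So $y>S+0.55$ all the way back to $-\infty$. This contradicts $|y(-\infty)|<S(0)$, and proves Theorem 3(d) at the stated point.

The same barriers work for nearby parameters with $\zeta\ge0.9$. With one exception, each inequality is strict on a compact interval after its vanishing factors are removed. The exception is the inequality for $V_1$. For general $\zeta$ it reads

$$\zeta\,\frac{6b(1-4b-48b^2)}{(1+8b)^3}+b>(1-\zeta)(1-h),\qquad 0<b\le\tfrac1{16},$$

and it improves as $\zeta$ increases. This completes the proof of Theorem 3. ∎

### 4.6. Summary

The Hopf branch always reaches a heteroclinic cycle. For $\zeta\ge\min\{1,\sigma/2\}$ its limiting speed is the one predicted in [4]. By connectedness, every speed strictly between $\gamma_H$ and that limit is attained by a wave.

For smaller $\zeta$ the limit is of Belyakov–Devaney, orbit flip or inclination flip type, and both flips occur. By Lemma 4, section 4.3 and (3), an orbit flip requires $\lambda_e^+\le|\lambda_c^-|$. This rules out orbit flips in region 1 of [4], a possibility left open there.

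## 5. Discussion

The global results rest on identity (6). It preserves the winding number along the branch, and it bounds the time that a wave spends away from the single-species equilibria. The long-wave limit can then be read off from scalar Riccati equations, without constructing a Poincaré map.

The fourth bifurcation has a simple interpretation. When $\sigma$ is large, a low density of Paper is enough to remove Rock, so a sparsely populated gap opens inside the front. Scissors can grow faster in this gap than in pure Paper. In the example of section 4.5, a front moving at the linear speed $2\sqrt\zeta$ is too slow to leave Scissors behind, and long waves must travel faster. Their speed cannot be found from the eigenvalues and the two-species problem alone. The example lies outside the range of $\sigma$ explored in [4], so it does not conflict with the computations there.

Several questions remain. We have not located the boundaries between the three possible types within $\zeta<\min\{1,\sigma/2\}$, nor shown that the inclination flip speed is unique. In particular, the smallest $\sigma$ at which it occurs is unknown. The degree argument gives a connected set of waves, but not uniqueness at each wavelength, and we have not proved the period scalings of [4]. The stability of the waves near the new bifurcation is also open, and could be examined with the methods of [5].
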